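\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ft}{\widehat}
\newcommand{\FL}{\mathcal F\ell^{s,\infty}}
\newcommand{\Dir}{\mathsf D}
\newcommand{\Neu}{\mathsf N}
\newcommand{\Ac}{\mathcal A}
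\newcommand{\Pc}{\mathcal P}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Qb}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\goes}{\rightsquigarrow}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Exact controllability of NLS with singular bilinear controls]
{A short proof of small-time exact controllability for the periodic
nonlinear Schr\"odinger equation with singular bilinear controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $i\dt\psi-\dx^2\psi=(u(t)\cdot\mu)\psi+\kappa|\psi|^{2m}\psi$
on the circle, with singular potentials $\mu$. Buffe, Duca and Robert recently
showed that it is well-posed at low regularity, and that five controls steer it
exactly, in any time, between states $\rho e^{i\theta}$ with $\rho>0$ and
$\rho,\theta\in H^{\frac12+}$. We give short proofs of both results.
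Well-posedness is reduced to one Hilbert--Schmidt bound. For controllability,
the singular potentials are used on high frequencies only, and Brouwer's theorem
handles the remaining modes. No spectral analysis of these modes is needed,
and the non-resonance condition on $\kappa$ disappears.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantum system on the circle $\T=\R/2\pi\Z$, driven by finitely many fields of
fixed shape and adjustable strength, is described by
\begin{equation}\label{NLS}\tag{NLS}
\begin{cases}
i\dt\psi-\dx^2\psi=(u(t)\cdot\mu(x))\psi+\kappa|\psi|^{2m}\psi,\\
\psi(0)=\psi_0 .
\end{cases}
\end{equation}
The profiles $\mu=(\mu_1,\dots,\mu_d)$ and the parameters $\kappa\in\R$,
$m\in\N^*$ are given. The control is the $\R^d$-valued function $u$.

Smooth profiles keep smooth states smooth, so they cannot give exact
controllability in a Sobolev space; see also \cite{BMS}. Buffe, Duca and Robert
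\cite{BDR} overcame this with profiles so rough that multiplication by them does
not preserve the state space. Their work has two parts, and we simplify both:
\begin{itemize}[leftmargin=2em]
\item the construction of the flow of \eqref{NLS} in $H^s(\T)$ for small $s$;
\item exact controllability in arbitrarily small time, between positive states
with arbitrary periodic phases and between eigenmodes.
\end{itemize}

\subsection{Main results}

Let $e_k=(2\pi)^{-1/2}e^{ikx}$, let $\ft\psi_k$ be the coefficients of $\psi$ in
this basis, and put $\jb k=(1+k^2)^{1/2}$. We set
\[
s_*=0\quad\text{if }\kappa=0,\qquad
s_*=\max\{0,\tfrac12-\tfrac1m\}\quad\text{if }\kappa\neq0 .
\]

\subsubsection{Well-posedness}
The Bourgain spaces $X^{s,b}_T$ are recalled in Section~\ref{SUB:spaces}.

\begin{assumption}\label{A1}
We have $s>s_*$, and $\mu$ is an $\R^d$-valued distribution on $\T$ with
\[
\|\mu\|_{\FL}:=\sup_{k\in\Z}\jb k^s|\ft\mu_k|<\infty .
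\]
\end{assumption}

\begin{theorem}\label{THM:WP}
Under Assumption~\ref{A1}, the following holds for some $b>\frac12$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item For each $R>0$ there is $T>0$ such that \eqref{NLS} has a unique mild
solution in $X^{s,b}_T\subset C([0,T];H^s)$ whenever
$\|\psi_0\|_{H^s}+\|u\|_{L^2}+\|\mu\|_{\FL}<R$. Its $L^2$ norm is constant in
time. If $\kappa=0$, the solution is global.
\item For each $T>0$, the data $(\psi_0,u,\mu)\in H^s\times L^2\times\FL$ whose
solution exists on $[0,T]$ form an open set, which contains every $(e_0,0,\mu)$.
The solution map is smooth from this set to $C([0,T];H^s)$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{BDR}, with the same notion of solution. Uniqueness in
$C([0,T];H^s)$, in the range where \cite{BDR} obtains it, is proved in
Remark~\ref{RK:uniq}.

\subsubsection{Exact controllability in small time}

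\begin{assumption}\label{A2}
We have $d=5$ and $\mu=(\mu^\Dir,\mu^\Neu,1,\cos x,\sin x)$, where $\mu^\Dir$ is
odd, $\mu^\Neu$ is even, and
\[
\liminf_{k\to+\infty}k^s|\ft\mu^\Dir_k|>0,\qquad
\liminf_{k\to+\infty}k^s|\ft\mu^\Neu_k|>0 .
\]
\end{assumption}

\begin{theorem}\label{THM:main}
Let $m\in\N^*$, $\kappa\in\R$, $r>0$ and $s_1>\frac12$. Suppose that
Assumptions~\ref{A1} and~\ref{A2} hold with $s\le\min\{s_1,1\}$. Given $T>0$ and
\[
\psi_1,\psi_2\in\big\{\rho e^{i\theta}:\ \rho,\theta\in H^{s_1}(\T;\R),\
\rho>0,\ \|\rho\|_{L^2}=r\big\},
\]
there is $u\in L^2(0,T;\R^5)$ for which the solution of \eqref{NLS} with
$\psi(0)=\psi_1$ exists on $[0,T]$ and satisfies $\psi(T)=\psi_2$.
\end{theorem}

\begin{theorem}\label{THM:eigen}
Let $m\in\N^*$ and $\kappa\in\R$, and suppose that Assumptions~\ref{A1}
and~\ref{A2} hold with $s<\frac12$. Then the same conclusion holds for
$\psi_1=e_{n_1}$ and $\psi_2=e_{n_2}$, for all $n_1,n_2\in\Z$ and $T>0$.
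\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 1.2 and 1.6]{BDR}. There the lower bounds
of Assumption~\ref{A2} are imposed at low frequencies too, and it is assumed that
\begin{equation}\label{res}
2m\kappa\,(r^2/2\pi)^m\notin\{j^2+k^2:\ j,k\in\N^*,\ j\ne k\},
\end{equation}
with $r=1$ for eigenmodes. For the excluded values, \cite[Remark 1.3]{BDR}
proposes adding two controls. The theorems above show that five always suffice.
\end{remark}

\subsection{Earlier work}

\subsubsection{Bilinear controllability}
Beauchard and Laurent \cite{BL} obtained local exact controllability on an
interval from a smoothing estimate, a moment problem and the inverse function
theorem. Boussa\"id and Duca \cite{BD} brought the linear theory down to $H^1$.

On the approximate side, Duca and Nersesyan \cite{DN} showed that the potentials
$1,\cos x,\sin x$ realize any phase multiplication in small time. Beauchard and
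Pozzoli \cite{BP} added transport by diffeomorphisms and deduced small-time
approximate controllability of the linear equation in $L^2$. With Carles
\cite{BCP}, they treated the logarithmic equation by WKB methods. The proof in
\cite{BDR} carries the scheme of \cite{BP} over to $H^s$, including its product
formulas, its Lie brackets and its factorization of diffeomorphisms into flows.

Two papers of Nersesyan appeared in the same month as \cite{BDR}. In \cite{N1} he
proves approximate controllability between nowhere vanishing states in Sobolev
spaces of integer order. He moves the density in a single step, along an optimal
transport map. In \cite{N2} he proves exact controllability between all $H^2$
states of unit mass, for defocusing or weakly focusing nonlinearities and
potentials with coefficients of size $k^{-2}$. These results do not cover the
potentials of Theorem~\ref{THM:main}, nor states below $H^1$.

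\subsubsection{The Cauchy problem}
For $u=0$, the low-regularity theory is due to Bourgain \cite{Bo}. The estimate
on the control term, Proposition~\ref{PROP:bil} below, is due to \cite{BDR}. Its
proof there uses three counting estimates, one of which rests on a divisor bound
from \cite{DNY}, then three bilinear Strichartz estimates, and finally four
frequency regimes and a commutator.

\subsection{Techniques and plan of the paper}

As in \cite{BDR,N2}, we approach a constant state, reach it exactly, and reverse
time (Section~\ref{SEC:end}). No result of \cite{BDR,N1,N2}, and no earlier
controllability theorem, is used. Apart from textbook analysis, we quote the
linear theory of Bourgain spaces, Bourgain's Strichartz estimate, the classical
divisor bound and Ingham's theorem.

\subsubsection{Well-posedness (Sections~\ref{SEC:prelim} and~\ref{SEC:WP})}
A Cauchy--Schwarz inequality in the time frequencies, in the manner of
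\cite{KPV}, turns the control term into a matrix. One pointwise inequality covers
this matrix by blocks, and one lemma bounds the Hilbert--Schmidt norm of every
block. Localization to short frequency intervals is borrowed from \cite{Bo,BDR}.
The lemma uses Jarn\'\i k's triangle argument \cite{Ja}; see \cite{CJ} for
lattice points on arcs of hyperbolas.

\subsubsection{Approximate controllability (Section~\ref{SEC:approx})}
A single limit lemma yields both the phase control of \cite{DN} and the one-step
transport of \cite{N1}. Both mechanisms belong to those papers. What we add is a
proof that needs only a linear energy estimate in $H^1$. It therefore works in
fractional spaces and for families of states at no extra cost.

\subsubsection{Local exact controllability (Section~\ref{SEC:local})}
We linearize as in \cite{BL} and separate even from odd modes as in
\cite{BDR,N2}. Complex eigenvalues, Jordan blocks and resonances occur only at
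low frequencies, and we do not solve a moment problem there. Instead we steer
approximately onto a small disc of low modes and apply Brouwer's theorem. This
way of making finitely many coordinates exact comes from fluid control
\cite{AS,Sh}. A related division of labour between smooth and singular potentials
is used for a linearized equation in \cite{DN2}.

\section{Preliminaries}\label{SEC:prelim}

\subsection{Notation and a counting estimate}

We write $A\les B$ for $A\le CB$, where $C$ depends only on the fixed exponents
and parameters. A \emph{block of size} $D\ge1$ is a subset of $\Z^2$ of the form
\[
\{(j,k):\ |j|\le D,\ j^2\ne k^2\}\qquad\text{or}\qquad
\{(j,k):\ j,k\in I,\ j^2\ne k^2\},
\]
where $I$ is an interval of length $2D$.

\begin{lemma}\label{LEM:count}
Let $0<\eps\le\frac1{12}$. For every block $\Lambda$ of size $D$ and every
$\tau\in\R$,
\[
\sum_{(j,k)\in\Lambda}\jb{\tau-k^2+j^2}^{\eps-1}\les D^{5\eps}.
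\]
\end{lemma}

\begin{proof}
We first show that, for each integer $n\neq0$, only $O(D^\eps)$ points of
$\Lambda$ satisfy $k^2-j^2=n$. These points lie in at most two squares of side
$2D$. Indeed, for a block of the first kind, $n\le k^2\le n+D^2$ confines $|k|$
to an interval of length $D$. We may assume that one square contains three of the
points. Write them as $(p_i,q_i)$ in the coordinates $p=k-j$, $q=k+j$, so that
$p_iq_i=n$. Let $\Delta\in\Z$ be the determinant with rows $(1,p_i,q_i)$.
Vandermonde's formula gives $|p_1p_2p_3\Delta|=|n|\prod_{i<l}|p_i-p_l|$, and
likewise for $q$. Multiplying the two identities, we get
\[
|n|\,\Delta^2=\prod_{i<l}|p_i-p_l|\,|q_i-q_l|\in[1,(4D)^6].
\]
Hence $|n|\le(4D)^6$, and $n$ has $O(D^\eps)$ divisors \cite[Theorem 315]{HW}.
Each point is determined by the divisor $p$, which proves the claim.

The terms with $|\tau-k^2+j^2|\le D^4$ therefore contribute
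$O(D^\eps D^{4\eps})$. Each other term is at most
$D^{-1}\jb{\tau+j^2-k^2}^{-2/3}$. There are $O(D)$ values of $j$, and
$\sum_k\jb{y-k^2}^{-2/3}\les1$ uniformly in $y\in\R$, because
$|y-k^2|\ge(|k|-\sqrt{y_+})^2$. So these terms contribute $O(1)$.
\end{proof}

\subsection{Function spaces}\label{SUB:spaces}

With $\ft\psi_k(\tau)$ the space-time Fourier transform, set
\[
\|\psi\|_{X^{s,b}}
=\big\|\jb k^s\jb{\tau-k^2}^b\ft\psi_k(\tau)\big\|_{\ell^2_kL^2_\tau}.
\]
The dual of $X^{s,b}$ is $X^{-s,-b}$. The space of restrictions to $[0,T]$ is
$X^{s,b}_T$; it consists of those $\psi$ with
$e^{it\dx^2}\psi\in H^b(0,T;H^s)$. We use the following standard facts, valid
for $0\le\beta<\frac12<b<1-\beta$; see \cite[Lemma 2.1]{GTV} and
\cite[Section 2.6]{Tao}. For $T\le1$,
\begin{equation}\label{lin}
\Big\|e^{-it\dx^2}\psi_0-i\int_0^te^{-i(t-t')\dx^2}F(t')\,dt'\Big\|_{X^{s,b}_T}
\les\|\psi_0\|_{H^s}+T^{1-b-\beta}\|F\|_{X^{s,-\beta}_T}.
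\end{equation}
As for scalar Sobolev spaces, $X^{s,b}_T$ embeds in $C([0,T];H^s)$, and
multiplication by $\one_{[0,t]}$ is bounded on $X^{s,\beta}$. Moreover, two
$X^{s,b}$ functions on adjacent intervals that agree at the common endpoint glue
to an $X^{s,b}$ function.

\section{Existence and uniqueness}\label{SEC:WP}

\subsection{The control term and the nonlinear term}

\begin{proposition}\label{PROP:bil}
For every $s>0$ there is $\beta\in(0,\frac12)$ such that
\[
\|(u\cdot\mu)\psi\|_{X^{s,-\beta}}\les
\|u\|_{L^2(\R)}\|\mu\|_{\FL}\|\psi\|_{X^{s,\beta}} .
\]
\end{proposition}

The product has its usual meaning when $\psi$ has finitely many Fourier modes in
$x$, and the estimate defines it in general. In particular, it is local in time.

\begin{proof}
We may assume that $d=1$ and that $u$ and $\mu$ have norm one. Put
$\eps=\min\{\frac s3,\frac1{12}\}$ and $\beta=\frac12-\frac\eps4$. For
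$w\in X^{-s,\beta}$, let
\[
f_j=\jb j^{s}\big\|\jb{\tau-j^2}^\beta\ft\psi_j\big\|_{L^2_\tau},\qquad
g_k=\jb k^{-s}\big\|\jb{\tau-k^2}^\beta\ft w_k\big\|_{L^2_\tau}.
\]
By duality, we must show that
\[
\Sigma:=\sum_{j,k}|\ft\mu_{k-j}|\iint
\big|\ft u(\tau-\tau')\,\ft\psi_j(\tau')\,\ft w_k(\tau)\big|\,d\tau\,d\tau'
\les\|f\|_{\ell^2}\|g\|_{\ell^2}.
\]
Apply Cauchy--Schwarz in $(\tau,\tau')$ and use the elementary bound
$\int\jb\tau^{-2\beta}\jb{\tau-y}^{-2\beta}d\tau\les\jb y^{1-4\beta}
=\jb y^{\eps-1}$. This gives
\begin{equation}\label{matrix}
\Sigma\les\sum_{j,k}\frac{\jb k^s}{\jb j^s\jb{k-j}^s}\,h_{jk}f_jg_k,
\qquad
h_{jk}^2:=\int|\ft u(\tau)|^2\jb{\tau-k^2+j^2}^{\eps-1}d\tau .
\end{equation}
Let $D$ run over $1,2,4,\dots$ and put $I_{D,l}=[lD,(l+2)D]$ for $l\in\Z$. Then
\begin{equation}\label{weight}
\frac{\jb k^s}{\jb j^s\jb{k-j}^s}\les\frac1{\jb j^{s}}+\frac1{\jb{k-j}^{s}}
\les\sum_DD^{-s}\Big(\one_{|j|\le D}+\sum_l\one_{j,k\in I_{D,l}}\Big).
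\end{equation}
Both this weight and $h_{jk}$ are bounded, so the terms $k=\pm j$ of
\eqref{matrix} contribute $O(\|f\|_{\ell^2}\|g\|_{\ell^2})$. By
Lemma~\ref{LEM:count}, $\sum_\Lambda h_{jk}^2\les D^{5\eps}$ on every block
$\Lambda$ of size $D$. By \eqref{weight} and Cauchy--Schwarz on each block, the
terms $k\ne\pm j$ thus contribute at most a constant times
\[
\sum_DD^{\frac52\eps-s}\Big(\|f\|_{\ell^2}\|g\|_{\ell^2}
+\sum_l\|f\|_{\ell^2(I_{D,l})}\|g\|_{\ell^2(I_{D,l})}\Big).
\]
This is $O(\|f\|_{\ell^2}\|g\|_{\ell^2})$, since $\frac52\eps<s$ and, for fixed
$D$, each integer lies in at most three intervals $I_{D,l}$.
\end{proof}

The estimate for the nonlinearity is classical and does not involve $\mu$. It is
quoted in \cite{BDR}; Appendix~\ref{APP} recalls its derivation.

\begin{proposition}[Bourgain \cite{Bo}]\label{PROP:nl}
For $s>\max\{0,\frac12-\frac1m\}$ there is $\beta\in(0,\frac12)$ such that
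\[
\|f_1\cdots f_{2m+1}\|_{X^{s,-\beta}}\les\prod_{j=1}^{2m+1}\|f_j\|_{X^{s,\beta}},
\]
where any of the factors on the left may be conjugated.
\end{proposition}

\subsection{Proof of Theorem~\ref{THM:WP}}

Take $\beta<\frac12$ large enough for both propositions (only the first is needed
if $\kappa=0$), and any $b\in(\frac12,1-\beta)$. Then
$\mathcal N(\psi)=(u\cdot\mu)\psi+\kappa|\psi|^{2m}\psi$ is a continuous
polynomial in $(u,\mu,\psi)\in L^2\times\FL\times X^{s,b}_T$ with values in
$X^{s,-\beta}_T$, with bounds independent of $T$. By \eqref{lin}, the Duhamel map
is a contraction on a ball of $X^{s,b}_T$ when $T=T(R)$ is small. Its fixed point
is smooth in the data by the implicit function theorem. The same estimate on
successive short intervals gives uniqueness in all of $X^{s,b}_T$. In particular,
the solution does not depend on the choice of $b$.

If $\kappa=0$, then $T$ does not depend on $\psi_0$, so the solution is global.
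A solution on any interval $[0,T]$ is bounded in $H^s$, so (ii) follows by
composing finitely many local solution maps. The data $(e_0,0,\mu)$ have the
global solution $e^{-i\kappa(2\pi)^{-m}t}e_0$.

It remains to prove conservation of mass. If $\psi$ is the function estimated in
\eqref{lin}, then
\[
\|\psi(t)\|_{L^2}^2-\|\psi_0\|_{L^2}^2=2\Im\jb{F,\one_{[0,t]}\psi}_{L^2_{t,x}} .
\]
Indeed, this holds for smooth $(\psi_0,F)$, and both sides are continuous on
$H^s\times X^{s,-\beta}$. The functional
$\psi\mapsto\Im\jb{\mathcal N(\psi),\one_{[0,t]}\psi}$ is continuous on
$X^{s,b}$. It vanishes on smooth functions because $u,\mu,\kappa$ are real, so it
vanishes identically. \qed

\begin{remark}\label{RK:sol}
We shall use three properties of these solutions. They can be concatenated. If
$\psi(t)$ is a solution with control $u(t)$, then $\overline{\psi(T-t)}$ is a
solution with control $u(T-t)$. Finally, suppose that only smooth potentials are
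switched on, and that $\sigma>\frac12$, $\sigma\ge s$. Then a mild solution in
$C([0,T];H^\sigma)$ satisfies $e^{it\dx^2}\psi\in H^1(0,T;H^\sigma)$, so it is the
solution of Theorem~\ref{THM:WP}.
\end{remark}

\begin{remark}\label{RK:uniq}
Uniqueness holds in $C([0,T];H^s)$ if $s>\frac12$, or if $\kappa=0$ and
$s>\frac13$. For $s>\frac13$ we have $\jb\cdot^{-2s}\in\ell^{3/2}$, so
$\sum_{j,k}(\jb j\jb k\jb{k-j})^{-2s}<\infty$ by Young's inequality. Thus
multiplication by each $\mu_j$ is bounded and symmetric from $H^s$ to $H^{-s}$.
The $L^2$ energy identity then applies to the difference $\varphi$ of two
solutions, and the control term drops out. Since solutions are bounded when
$s>\frac12$, we get $\frac d{dt}\|\varphi\|_{L^2}^2\le C|\kappa|\|\varphi\|_{L^2}^2$
in both cases. Hence $\varphi=0$.
\end{remark}

\section{Small-time approximate controllability of families}\label{SEC:approx}

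In this section only the potentials $1,\cos x,\sin x$ are used. Fix
$\sigma\in(\frac12,1]$. From now on,
\[
c=r/\sqrt{2\pi}
\]
is the positive constant state of norm $r$.

We let states and controls depend on a passive parameter $\xi$ in a closed ball
$B$ of a finite-dimensional space; $B$ may be a point. States belong to
\[
Y=C(B;H^\sigma(\T)),
\]
and controls are step functions of time with values in $C(B;\R^3)$. The word
\emph{smooth} means jointly $C^\infty$ in all variables, including $\xi$. The
space $Y$ is a Banach algebra in which smooth functions are dense, and
$e^{-it\dx^2}$ is a strongly continuous group of isometries of $Y$. So
\eqref{NLS} is locally well-posed in $Y$ by Picard iteration.

Let $\Ac_t(\psi)$ be the closure in $Y$ of the set of states reached from $\psi$
in time less than $t$. We write
\[
\psi\goes\psi'\qquad\text{if }\psi'\in\Ac_t(\psi)\text{ for every }t>0 .
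\]
Continuous dependence on the initial state shows that
\begin{equation}\label{trans}
\psi'\in\Ac_t(\psi)\quad\Longrightarrow\quad
\Ac_{t'}(\psi')\subset\Ac_{t+t'}(\psi).
\end{equation}
Thus $\goes$ is transitive, and $\{\psi':\psi\goes\psi'\}$ is closed. Let $\Pc$ be
the set of smooth real functions $\phi$ on $B\times\T$ such that
$\psi\goes e^{i\phi}\psi$ for all $\psi\in Y$. It contains $0$, is stable under
addition, and contains every smooth function in its $Y$-closure.

\subsection{A limit lemma}

\begin{lemma}\label{LEM:limit}
Let $V$ be a real combination of $1,\cos x,\sin x$ with coefficients smooth in
$\xi$. For $\eps>0$, let $\Theta_\eps(t,\xi,x)$ be smooth and real on
$[0,1]\times B\times\T$, with $\Theta_\eps(0)\in\Pc$ and $-\Theta_\eps(1)\in\Pc$.
Set
\[
w_\eps=\eps\,\dx\Theta_\eps,\qquad q=V+\dt\Theta_\eps-\eps(\dx\Theta_\eps)^2 .
\]
Assume that $w_\eps\to w_0$ in $C^\infty$ as $\eps\to0$, and that $q$ does not
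depend on $\eps$. Then $a_0\goes a(1)$ for every $a_0\in Y$, where
\begin{equation}\label{transport}
\dt a=2w_0\,\dx a+(\dx w_0)a-iqa,\qquad a(0)=a_0 .
\end{equation}
\end{lemma}

\begin{proof}
Apply the potential $V/\eps$ during $[0,\eps]$ and write
$\psi(\eps t)=e^{i\Theta_\eps(t)}a^\eps(t)$. Then \eqref{NLS} becomes
\begin{equation}\label{amp}
\dt a^\eps=L_\eps a^\eps-i\eps\kappa|a^\eps|^{2m}a^\eps,\qquad
L_\eps=-i\eps\dx^2+2w_\eps\dx+(\dx w_\eps)-iq .
\end{equation}
For small $\eps\ge0$, let $U_\eps(t,t')$ be the propagator of $L_\eps$. It exists
and preserves smoothness: for $\eps>0$ it is a linear Schr\"odinger flow
conjugated by smooth phases, and for $\eps=0$ it is given by characteristics.

The operator $L_\eps$ is skew-symmetric in $L^2$, and
\[
[\dx,L_\eps]=2(\dx w_\eps)\dx+(\dx^2w_\eps)-i(\dx q)
\]
is uniformly bounded from $H^1$ to $L^2$. By Gr\"onwall's lemma, $U_\eps(t,t')$ is
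bounded on $L^2$ and on $H^1$, uniformly in $\eps,t,t',\xi$. By interpolation it
is uniformly bounded on $H^\sigma$, and hence on $Y$. For smooth $a_0$,
\[
U_\eps(1,0)a_0-U_0(1,0)a_0=\int_0^1U_\eps(1,t)(L_\eps-L_0)U_0(t,0)a_0\,dt
\longrightarrow0\quad\text{in }Y .
\]
By density, $U_\eps(1,0)a_0\to a(1)$ for every $a_0\in Y$.

Now write \eqref{amp}, with initial value $a_0$, as
\[
a^\eps(t)=U_\eps(t,0)a_0
-i\eps\kappa\int_0^tU_\eps(t,t')\big(|a^\eps|^{2m}a^\eps\big)(t')\,dt' .
\]
Since $Y$ is an algebra, for small $\eps$ the right side is a contraction on a
fixed ball of $C([0,1];Y)$, and the last term is $O(\eps)$. So $a^\eps$ exists on
$[0,1]$ and $a^\eps(1)\to a(1)$.

By assumption, $a_0\goes e^{i\Theta_\eps(0)}a_0$. This state evolves in time
$\eps$ to $e^{i\Theta_\eps(1)}a^\eps(1)$, and
$e^{i\Theta_\eps(1)}a^\eps(1)\goes a^\eps(1)$. Hence
$a^\eps(1)\in\Ac_{2\eps}(a_0)$ by \eqref{trans}. Letting $\eps\to0$ gives
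$a_0\goes a(1)$.
\end{proof}

\subsection{Phases and densities}

The next two lemmas are versions for families of results of \cite{DN} and
\cite{N1}, respectively.

\begin{lemma}\label{LEM:phase}
Every smooth real function on $B\times\T$ belongs to $\Pc$.
\end{lemma}

\begin{proof}
Let $\mathcal T_n$ be the space of real trigonometric polynomials in $x$ of degree
at most $n$, with coefficients smooth in $\xi$. By density it suffices to show
that $\mathcal T_n\subset\Pc$ for all $n\ge1$. For $\phi\in\mathcal T_1$, apply
Lemma~\ref{LEM:limit} with $V=-\phi$ and $\Theta_\eps=0$.

Assume that $\mathcal T_n\subset\Pc$, and let $\phi\in\mathcal T_n$. The choice
$V=0$, $\Theta_\eps=\phi/\sqrt\eps$ gives $w_0=0$ and $q=-(\dx\phi)^2$. Hence
$(\dx\phi)^2\in\Pc$. For smooth $z:B\to\C$, the real and imaginary parts of
$ze^{inx}+e^{-ix}$ are both of the form $\dx\phi$. Therefore
\[
|ze^{inx}+e^{-ix}|^2=1+|z|^2+2\Re\big(ze^{i(n+1)x}\big)\in\Pc .
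\]
Adding elements of $\mathcal T_n$, we obtain all of $\mathcal T_{n+1}$.
\end{proof}

\begin{lemma}\label{LEM:density}
Let $\rho>0$ be smooth on $B\times\T$, with $\|\rho(\xi)\|_{L^2}=r$ for all $\xi$.
There is a smooth family $Z$ of diffeomorphisms of $\T$, with
$\dx Z=\rho^2/c^2$, such that
\[
\rho\,(f\circ Z)\goes cf\quad\text{and}\quad cf\goes\rho\,(f\circ Z)
\qquad\text{for all }f\in Y .
\]
\end{lemma}

\begin{proof}
We omit $\xi$ and use primes for space derivatives. The function $1-\rho^2/c^2$
has mean zero, so it equals $2\phi''$ for a smooth periodic $\phi$. Put
$Z_t(y)=y-2t\phi'(y)$ and $Z=Z_1$. For $0\le t\le1$ we have
$Z_t'=1-t+t\rho^2/c^2>0$, so $Z_t$ is a diffeomorphism of $\T$. Define a smooth
function $S$ by
\[
S(t,Z_t(y))=\phi(y)-t\,\phi'(y)^2 .
\]
Differentiating in $y$ gives $(\dx S)(t,Z_t)=\phi'$. Differentiating in $t$ then
gives $\dt S=(\dx S)^2$.

By Lemma~\ref{LEM:phase}, we may apply Lemma~\ref{LEM:limit} with $V=0$ and
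$\Theta_\eps=S/\eps$. Here $w_0=\dx S$ and $q=0$. Since
$\dt Z_t=-2w_0(t,Z_t)$, equation \eqref{transport} says that
$a(t,Z_t)\sqrt{Z_t'}$ is constant in time. Thus $a_0=\rho\,(f\circ Z)$ corresponds
to $a(1)=cf$, which is the first relation. The function $-S(1-t)$ also solves
$\dt S=(\dx S)^2$ and runs \eqref{transport} backwards. This gives the second
relation.
\end{proof}

\begin{proposition}\label{PROP:approx}
Let $\rho>0$ and $\theta$ be real, with $\|\rho\|_{L^2(\T)}=r$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item If $\rho$ and $\theta$ are smooth on $B\times\T$, then
$c\goes\rho e^{i\theta}$.
\item If $B$ is a point and $\rho,\theta\in H^\sigma(\T)$, then
$\rho e^{i\theta}\goes c$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), use Lemma~\ref{LEM:density} with $f=1$, then Lemma~\ref{LEM:phase}.

For (ii), approximate $\theta$ in $H^\sigma$ by smooth functions.
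Lemma~\ref{LEM:phase} gives $\rho e^{i\theta}\goes\rho$. Next, choose smooth
$\rho_n>0$ of $L^2$ norm $r$ with $\rho_n\to\rho$ in $H^\sigma$, and let $Z_n$ be
the corresponding diffeomorphisms. Lemma~\ref{LEM:density} gives
$\rho\goes cf_n$, where $f_n=(\rho/\rho_n)\circ Z_n^{-1}$. The derivatives
$Z_n'=\rho_n^2/c^2$ are bounded above and away from zero, uniformly in $n$. So
composition with $Z_n^{-1}$ is uniformly bounded on $L^2$ and $H^1$, hence on
$H^\sigma$. Therefore
\[
\|f_n-1\|_{H^\sigma}\le C\|\rho/\rho_n-1\|_{H^\sigma}\longrightarrow0,
\]
by continuity of inversion in the algebra $H^\sigma$. Hence $\rho\goes c$.
\end{proof}

\section{Local exact controllability to the constant state}\label{SEC:local}

\begin{proposition}\label{PROP:local}
Suppose that Assumptions~\ref{A1} and~\ref{A2} hold with $s\le1$, and let $T>0$.
Every $\psi_0$ with $\|\psi_0\|_{L^2}=r$ that is close enough to $c$ in $H^s$ can
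be steered exactly to $c$ in time less than $2T$.
\end{proposition}

All spaces in this section are regarded as real Hilbert spaces.

\subsection{The linearized system at high frequencies}

For $v=(v^\Dir,v^\Neu)\in L^2(0,T;\R^2)$, let $\Phi(\psi_0,v)$ be the value at
time $T$ of the solution with control
\[
u=(v^\Dir,v^\Neu,-\kappa c^{2m},0,0).
\]
The state $c$ is stationary when $v=0$. By Theorem~\ref{THM:WP}, $\Phi$ is
defined and smooth near $(c,0)$. Differentiating Duhamel's formula, we see that
its differential there is $(\zeta(0),v)\mapsto\zeta(T)$, where
\begin{equation}\label{linearized}
i\dt\zeta-\dx^2\zeta=\lambda\Re\zeta+c\,(v^\Dir\mu^\Dir+v^\Neu\mu^\Neu),
\qquad\lambda=2m\kappa c^{2m}.
\end{equation}

\begin{lemma}\label{LEM:high}
Let $\Qb$ be the projection onto the frequencies $|k|>K$. If $K$ is large enough,
then $\Qb\,\partial_v\Phi(c,0)$ maps $L^2(0,T;\R^2)$ onto $\Qb H^s$.
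\end{lemma}

\begin{proof}
Let $\zeta(0)=0$. Write $f_k+ig_k$, with $f_k,g_k$ real, for the coefficient of
$\cos kx$ in $\zeta$. Let $\alpha_k\in\R$ be the coefficient of $\cos kx$ in
$c\mu^\Neu$. Since $\mu^\Dir$ is odd, \eqref{linearized} gives
\[
\dot f_k=-k^2g_k,\qquad\dot g_k=(k^2-\lambda)f_k-\alpha_kv^\Neu .
\]
For $k^2>\lambda$, put $\omega_k=k\sqrt{k^2-\lambda}$. Then
\begin{equation}\label{moment}
g_k(T)-i\frac{\omega_k}{k^2}f_k(T)
=-\alpha_k\int_0^Te^{i\omega_kt}\,v^\Neu(T-t)\,dt .
\end{equation}

We use Ingham's theorem \cite{In} in its dual form: if real numbers $\nu_j$ are at
mutual distance at least $\gamma>2\pi/T$, then
$h\mapsto(\int_0^Te^{i\nu_jt}h(t)\,dt)_j$ maps $L^2(0,T;\C)$ onto $\ell^2$. Since
$\omega_k=k^2+O(1)$, it applies to $\{\pm\omega_k\}_{k>K}$ for large $K$.
Prescribe conjugate values at $\omega_k$ and $-\omega_k$, and take the real part
of $h$. This shows that the integrals in \eqref{moment}, for $k>K$, can be made
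equal to any complex $\ell^2$ sequence with $v^\Neu$ real.

For large $k$ we have $|\alpha_k|\gtrsim k^{-s}$, and $\omega_k/k^2\to1$. So
$v^\Neu$ can give the even part of $\Qb\zeta(T)$ any even value in $\Qb H^s$. The
same computation with $\sin kx$ shows that $v^\Dir$ independently controls the odd
part.
\end{proof}

\subsection{Proof of Proposition~\ref{PROP:local}}

Fix $K$ as in Lemma~\ref{LEM:high}. Let $E$ be the space of complex trigonometric
polynomials of degree at most $K$ whose real part has mean zero. We denote its
$L^2$ norm by $|\cdot|$. Then
\begin{equation}\label{split}
H^s=\R\oplus E\oplus\Qb H^s,
\end{equation}
and we let $\Pb$ be the projection onto $E$. When $v=0$, equation
\eqref{linearized} restricts to a linear ODE on $E$. Hence
$\partial_{\psi_0}\Phi(c,0)$ restricts to an automorphism $M$ of $E$. This is all
we need to know about the low frequencies.

\medskip\noindent
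\emph{Step 1: reduction to finitely many equations.}
Restrict $v$ to the orthogonal complement of the kernel of
$\Qb\,\partial_v\Phi(c,0)$, on which this operator is an isomorphism onto
$\Qb H^s$. The implicit function theorem gives an open neighbourhood $\mathcal O$
of $c$ in $H^s$ and a smooth map $\psi\mapsto v(\psi)$ on $\mathcal O$ with
\[
v(c)=0,\qquad\Qb\Phi(\psi,v(\psi))=0 .
\]
For $\xi\in E$ we have $\Qb M\xi=0$, so differentiating gives $dv(c)\xi=0$. Thus
the map
\[
G:\mathcal O\to E,\qquad G(\psi)=M^{-1}\Pb\Phi(\psi,v(\psi)),
\]
satisfies $G(c)=0$ and $dG(c)\xi=\xi$ for all $\xi\in E$.

Suppose that $G(\psi)=0$ and $\|\psi\|_{L^2}=r$. By \eqref{split},
$\Phi(\psi,v(\psi))$ is a real constant. By conservation of mass it equals
$\pm c$, and the sign is $+$ if $\mathcal O$ is small. It is therefore enough to
steer $\psi_0$ to a zero of $G$ in time less than $T$.

\medskip\noindent
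\emph{Step 2: reaching a zero of $G$.}
For $\xi\in E$ we have $\|c+\xi\|_{L^2}^2=r^2+|\xi|^2$. Hence
\[
\Gamma(\xi):=r\,\frac{c+\xi}{\|c+\xi\|_{L^2}}=c+\xi+O(|\xi|^2),
\qquad G(\Gamma(\xi))=\xi+o(|\xi|).
\]
Let $B=\{\xi\in E:|\xi|\le\delta\}$. For small $\delta$, we have
$\Re\Gamma>0$ on $B\times\T$, and $\Gamma$ belongs to
\[
\mathcal U=\Big\{\Psi\in C(B;H^s):\ \Psi(B)\subset\mathcal O,\quad
\max_{\xi\in B}|\xi-G(\Psi(\xi))|<\delta\Big\}.
\]
This set is open because $B$ is compact.

The family $\Gamma$ has smooth positive modulus and smooth argument. So
$c\goes\Gamma$ by Proposition~\ref{PROP:approx}(i) with $\sigma=1$. Hence there are
a time $t_0<T$ and controls $u_\xi\in L^2(0,t_0;\R^5)$, continuous in $\xi$, that
steer $c$ to a family in $\mathcal U$. By Theorem~\ref{THM:WP}(ii),
Remark~\ref{RK:sol} and the compactness of $B$, the same controls steer every
$\psi_0$ close enough to $c$ in $H^s$ to a family $\Psi\in\mathcal U$.

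The continuous map $\xi\mapsto\xi-G(\Psi(\xi))$ sends $B$ into itself. By
Brouwer's theorem it has a fixed point $\xi$, and then $G(\Psi(\xi))=0$. The
control $u_\xi$ thus steers $\psi_0$ to a zero of $G$. \qed

\section{Proofs of Theorems~\ref{THM:main} and~\ref{THM:eigen}}\label{SEC:end}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Take $\sigma=\min\{s_1,1\}\ge s$. By Proposition~\ref{PROP:approx}(ii) and
Remark~\ref{RK:sol}, we can bring $\psi_1$ arbitrarily close to $c$ in $H^s$ in
time less than $T/4$. By Proposition~\ref{PROP:local}, applied with $T/8$, we can
then reach $c$ exactly before time $T/2$. The control $(0,0,-\kappa c^{2m},0,0)$
holds the solution at $c$ until time $T/2$.

In the same way, we steer $\overline{\psi_2}$ to $c$ in time $T/2$. Since $c$ is
real, time reversal turns this into a trajectory from $c$ to $\psi_2$.
Concatenating the two trajectories proves the theorem.
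\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:eigen}]
Here $r=1$, $c=e_0$ and $\overline{e_n}=e_{-n}$. By the preceding argument, it
suffices to bring each $e_n$ arbitrarily close to $e_0$ in $H^s$ in arbitrarily
small time. Let $\chi\in C^\infty(\R;\R)$ equal $0$ on $(-\infty,\frac13]$ and
$2\pi n$ on $[\frac23,\infty)$. For $0<\eps<1$, the function $\chi(x/\eps)-nx$ on
$[0,2\pi]$ has a smooth periodic extension. By Lemma~\ref{LEM:phase},
\[
e_n\goes e^{i\chi(x/\eps)}e_0 .
\]
This state differs from $e_0$ by $O(\eps^{1/2})$ in $L^2$ and by $O(\eps^{-1/2})$
in $H^1$. The difference is thus $O(\eps^{1/2-s})$ in $H^s$, which tends to zero
because $s<\frac12$.
\end{proof}

\appendix

\section{Bourgain's estimate for the nonlinearity}\label{APP}

We recall the usual derivation of Proposition~\ref{PROP:nl}. Bourgain's $L^6$
estimate \cite[Proposition 2.36]{Bo}, with interpolation and Galilean invariance,
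gives the following; see \cite[Lemma 2.2, Corollary 2.1 and Lemma 2.4]{Gr}. If
$2\le p<\infty$ and $\nu>\max\{0,\frac12-\frac3p\}$, there is $\beta<\frac12$ such
that
\begin{equation}\label{str}
\|f\|_{L^p(\R\times\T)}\les\|f\|_{X^{\nu,\beta}},\qquad
\|\Pi_If\|_{L^p(\R\times\T)}\les|I|^\nu\|\Pi_If\|_{X^{0,\beta}} .
\end{equation}
Here $I$ is any interval of length at least $1$, and $\Pi_I$ is the projection
onto the space frequencies in $I$.

Choose $s'$ with $\max\{0,\frac12-\frac1m\}<s'<s$, and let $0<\nu<(s-s')/2$. Pair
the product with $f_0\in X^{-s,\beta}$, and let $k_j$ be the space frequency of
$f_j$. We may assume that all Fourier transforms are nonnegative. Since
conjugations are arbitrary, we may also restrict to
$|k_1|\ge|k_2|\ge\dots\ge|k_{2m+1}|$. Then $\jb{k_0}\les\jb{k_1}$, so it suffices
to prove the estimate with $f_0$ and $f_1$ both measured in $X^{0,\beta}$.

Let $D$ be dyadic. If $D\le\jb{k_2}<2D$ and $k_1\in I_l=[lD,(l+1)D)$, then $k_0$
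lies in an interval $J_l$ of length $O(D)$. For fixed $D$, the $J_l$ have bounded
overlap. By positivity and H\"older's inequality, the pairing is at most
\[
\sum_D\sum_l\|\Pi_{J_l}f_0\|_{L^6}\|\Pi_{I_l}f_1\|_{L^6}
\|\Pi_{\{D\le\jb k<2D\}}f_2\|_{L^{3m}}\prod_{j\ge3}\|f_j\|_{L^{3m}} .
\]
Apply \eqref{str} with exponents $(6,\nu)$ and $(3m,s')$, then Cauchy--Schwarz in
$l$. The result is at most a constant times
\[
\sum_DD^{2\nu+s'-s}\,\|f_0\|_{X^{0,\beta}}\|f_1\|_{X^{0,\beta}}
\prod_{j\ge2}\|f_j\|_{X^{s,\beta}},
\]
and the sum over $D$ converges. \qed

\begin{thebibliography}{99}

\bibitem{AS}
A.~Agrachev, A.~Sarychev,
\emph{Navier--Stokes equations: controllability by means of low modes forcing},
J. Math. Fluid Mech. 7 (2005), 108--152.

\bibitem{BMS}
J.~M. Ball, J.~E. Marsden, M.~Slemrod,
\emph{Controllability for distributed bilinear systems},
SIAM J. Control Optim. 20 (1982), 575--597.

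\bibitem{BCP}
K.~Beauchard, R.~Carles, E.~Pozzoli,
\emph{Small-time approximate controllability of the logarithmic Schr\"odinger equation},
arXiv:2510.14461.

\bibitem{BL}
K.~Beauchard, C.~Laurent,
\emph{Local controllability of 1D linear and nonlinear Schr\"odinger equations with bilinear control},
J. Math. Pures Appl. 94 (2010), 520--554.

\bibitem{BP}
K.~Beauchard, E.~Pozzoli,
\emph{Small-time approximate controllability of bilinear Schr\"odinger equations and diffeomorphisms},
arXiv:2410.02383.

\bibitem{Bo}
J.~Bourgain,
\emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I},
Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{BD}
N.~Boussa\"id, A.~Duca,
\emph{$H^1$ local exact controllability of some one-dimensional bilinear Schr\"odinger equations},
arXiv:2504.16641.

\bibitem{BDR}
R.~Buffe, A.~Duca, T.~Robert,
\emph{Low-regularity evolution and control for the nonlinear Schr\"odinger equation with singular bilinear interactions},
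arXiv:2611.33122.

\bibitem{CJ}
J.~Cilleruelo, J.~Jim\'enez-Urroz,
\emph{The hyperbola $xy=N$},
J. Th\'eor. Nombres Bordeaux 12 (2000), 87--92.

\bibitem{DNY}
Y.~Deng, A.~R. Nahmod, H.~Yue,
\emph{Optimal local well-posedness for the periodic derivative nonlinear Schr\"odinger equation},
Comm. Math. Phys. 384 (2021), 1061--1107.

\bibitem{DN}
A.~Duca, V.~Nersesyan,
\emph{Bilinear control and growth of Sobolev norms for the nonlinear Schr\"odinger equation},
J. Eur. Math. Soc. 27 (2025), 2603--2622.

\bibitem{DN2}
A.~Duca, V.~Nersesyan,
\emph{Local exact controllability of the one-dimensional nonlinear Schr\"odinger equation with Dirichlet boundary conditions},
SIAM J. Control Optim. 63 (2025), S20--S36.

\bibitem{GTV}
J.~Ginibre, Y.~Tsutsumi, G.~Velo,
\emph{On the Cauchy problem for the Zakharov system},
J. Funct. Anal. 151 (1997), 384--436.

\bibitem{Gr}
A.~Gr\"unrock,
\emph{On the Cauchy- and periodic boundary value problem for a certain class of derivative nonlinear Schr\"odinger equations},
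arXiv:math/0006195.

\bibitem{HW}
G.~H. Hardy, E.~M. Wright,
\emph{An Introduction to the Theory of Numbers},
6th ed., Oxford University Press, 2008.

\bibitem{In}
A.~E. Ingham,
\emph{Some trigonometrical inequalities with applications to the theory of series},
Math. Z. 41 (1936), 367--379.

\bibitem{Ja}
V.~Jarn\'\i k,
\emph{\"Uber die Gitterpunkte auf konvexen Kurven},
Math. Z. 24 (1926), 500--518.

\bibitem{KPV}
C.~E. Kenig, G.~Ponce, L.~Vega,
\emph{Quadratic forms for the 1-D semilinear Schr\"odinger equation},
Trans. Amer. Math. Soc. 348 (1996), 3323--3353.

\bibitem{N1}
V.~Nersesyan,
\emph{Approximate controllability in Sobolev spaces of periodic nonlinear Schr\"odinger equations with bilinear controls},
arXiv:2611.29569.

\bibitem{N2}
V.~Nersesyan,
\emph{Small-time global exact controllability of nonlinear Schr\"odinger equations on the circle with bilinear controls},
arXiv:2611.29575.

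\bibitem{Sh}
A.~Shirikyan,
\emph{Exact controllability in projections for three-dimensional Navier--Stokes equations},
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 24 (2007), 521--537.

\bibitem{Tao}
T.~Tao,
\emph{Nonlinear Dispersive Equations: Local and Global Analysis},
American Mathematical Society, 2006.

\end{thebibliography}

\end{document}
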